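\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title{Dihedral Congruences and the Inverse Galois Problem\\ with One Ramified Prime}
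\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditionally that, for every $d\ge 1$ and almost every quadratic field~$K$,
there is a positive density of primes~$p$ for which $\PSL_2(\FF_{p^d})$ is the Galois group
of an extension of~$K$ unramified outside~$p$. Over~$\QQ$ one auxiliary prime, of
ramification index~$2$, is enough. It can be removed as soon as an explicit polynomial
takes a single prime value.
\end{abstract}

\section{Introduction}

This paper is about realising the groups $\PSL_2(\FF_{p^d})$, with prescribed exponent~$d$,
as Galois groups ramified only at~$p$. Residual Galois representations of modular forms
provide the extensions; the difficulty is to control the exponent. Two results are known
for general~$d$. Wiese~\cite{Wi} showed that Maeda's conjecture gives $\PSL_2(\FF_{p^d})$
for even~$d$, and $\PGL_2(\FF_{p^d})$ for odd~$d$, over~$\QQ$, ramified only at~$p$,
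for a set of primes~$p$ of density~$1$. Without any conjecture, Dieulefait and
Wiese~\cite{DW} obtained $\PSL_2(\FF_{p^d})$ for a positive density of~$p$, allowing two
further ramified primes for even~$d$ and three for odd~$d$. (For $d=1$ and $d=3$ see also
Zywina~\cite{Zy}.) Auxiliary ramification is what drives their argument: inertia of large
order forces a large real cyclotomic field into the coefficient field. In particular, the
auxiliary ramification indices grow with~$d$.

We show that a single auxiliary prime of ramification index~$2$ suffices for every~$d$,
and that almost every prime can play this role. Since a quadratic base change absorbs such
ramification, we obtain realisations ramified only at~$p$, for all exponents, with no
hypothesis on coefficient fields.

\begin{thm}\label{thm:main}
Let $d\ge 1$. Order the quadratic fields by the absolute value of the discriminant.
The following holds for all quadratic fields~$K$ outside a set of density~$0$.
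\begin{enumerate}[(a)]
\item For a positive density of primes~$p$ there is a Galois extension of~$K$,
unramified outside~$p$, with group $\PSL_2(\FF_{p^d})$.
\item If $d$ is odd, the same is true for $\PGL_2(\FF_{p^d})$.
\end{enumerate}
\end{thm}

To state the results over~$\QQ$, put, for an odd positive integer~$n$,
$$ G_n(p^d) := \begin{cases}
\PSL_2(\FF_{p^d}) & \text{if $d$ is even or $n\equiv 3 \bmod 4$,}\\
\PGL_2(\FF_{p^d}) & \text{otherwise.}\end{cases}$$
The groups of~\cite{Wi} are the $G_1(p^d)$.

\begin{thm}\label{thm:Q}
Let $d\ge 1$.
\begin{enumerate}[(a)]
\item Let $A>0$. All odd primes $q\le X$, with $O_{d,A}(X/(\log X)^A)$ exceptions, have the
following property. For a positive density of primes~$p$ there is a Galois extension
of~$\QQ$ with group $G_q(p^d)$ which is unramified outside $\{p,q\}$ and has ramification
index~$2$ at~$q$.
\item Let $t\equiv 1 \bmod 2d$ be a prime. Suppose that for one integer $m\ge2$ the number
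$4m^t-1$ is prime and is a primitive root modulo~$t$. Then for a positive density of
primes~$p$ there is a Galois extension of~$\QQ$, unramified outside~$p$, with group
$G_1(p^d)$.
\end{enumerate}
\end{thm}

Taking $q\equiv 3 \bmod 4$ in~(a) reduces the number of auxiliary primes in~\cite{DW} to one,
for both parities of~$d$. The hypothesis of~(b) asks for one prime value of the irreducible
polynomial $4(m_0+tx)^t-1$, where $4m_0-1$ is a primitive root modulo~$t$. Bunyakovsky's
conjecture predicts this for every~$t$. The first interesting case is $127=4\cdot2^5-1$.

These results fall short of the full conclusion that Wiese draws from Maeda's conjecture.
We obtain positive density, not density~$1$, and over~$\QQ$ itself we remove the last
auxiliary prime only under the hypothesis of Theorem~\ref{thm:Q}(b).

Ramification always refers to finite places. `For a positive density of primes' means for
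all primes in some set of positive natural density.

The idea of the proof is to put the cyclotomic numbers into one residue field of the
coefficient field, instead of into the coefficient field itself. An ideal class of order~$t$
in $\QQ(\sqrt{-q\ell})$ gives a dihedral representation ramified at $q$ and~$\ell$. Reducing
it \emph{modulo~$\ell$} removes $\ell$ from the level, and every newform of level~$q$ lifting
the reduction is then without complex multiplication. The circle method supplies a
suitable~$\ell$ for almost every~$q$.

The ingredients have predecessors. Congruences were used to produce large coefficient fields
by Dieulefait, Jim\'enez Urroz and Ribet~\cite{DJR}, and dihedral congruences modulo~$2$ by
Lipnowski and Schaeffer~\cite{LS}. Taking a power of a Galois element to reach an exact
residue degree is an idea from~\cite{DW}. Additive problems in primes were applied to class
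groups by Balog and Ono~\cite{BO} and by Byeon and Lee~\cite{BL}.
Proposition~\ref{prop:primes} is a variant of a theorem of Davenport and
Heilbronn~\cite{DH}.

\section{Proof}

We write $G_M$ for the absolute Galois group of a field~$M$, $I_r\subset G_\QQ$ for an
inertia group at the prime~$r$, and $\omega_r$ for the mod~$r$ cyclotomic character.
For an odd squarefree $n\ge1$, let $\chi_n=\left(\frac{\cdot}{n}\right)$, a character of
conductor~$n$ which we also view as a character of~$G_\QQ$.

\subsection*{Residue degrees in coefficient fields}

In this part we keep the following set-up.
\begin{quote}
$(*)$\quad The integer $n$ is $1$ or an odd prime, and $\ell\ge5$ is a prime with
$n\ell\equiv3\bmod4$. The class group of $L:=\QQ(\sqrt{-n\ell})$ has an element of odd order
$t\ge3$ prime to~$\ell$. The integer~$d$ divides the order of~$\ell$ in
$(\ZZ/t\ZZ)^\times/\{\pm1\}$.
\end{quote}
Note that $\ell\ne n$, that $L$ has discriminant $-n\ell$, and that its quadratic character
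is~$\chi_{n\ell}$. We fix an embedding $\Qbar\subset\Qbar_\ell$.

By class field theory there is an everywhere unramified character
$\psi:G_L\to\Fbar_\ell^\times$ of order~$t$. Its conjugate under $\Gal(L/\QQ)$ is
$\psi^{-1}\neq\psi$. Hence
$$\rhobar:=\Ind_{G_L}^{G_\QQ}\psi$$
is irreducible. It has determinant~$\chi_{n\ell}$, so it is odd. It is unramified outside
$n\ell$, and $\rhobar|_{I_r}\cong 1\oplus\chi_{n\ell}$ for $r\mid n\ell$. As $t$ and $\ell$
are odd,
\begin{equation}\label{eq:trace}
\tr\rhobar(g)=\psi(g)+\psi(g)^{-1}\ne0\qquad\text{for all }g\in G_L.
\end{equation}

Serre's level, character and weight~\cite{Se} of~$\rhobar$ are $n$, $\chi_n$ and
$k:=(\ell+1)/2\ge3$. In characteristic $\ell\ge5$, every odd irreducible two-dimensional
representation of~$G_\QQ$ comes from a cuspidal eigenform with Serre's level, character and
weight~\cite{KW}. So there is a normalised eigenform
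$$f\in S_k(n,\chi_n)$$
whose Galois representation reduces to~$\rhobar$ under our embedding. It is a newform,
because $\chi_n$ has conductor~$n$. Put
$$E:=\QQ(a_r(f)\;|\;r\nmid n\text{ prime}),\qquad
F:=\QQ(a_r(f)^2\;|\;r\nmid n\text{ prime}).$$
Thus $E$ is the coefficient field of~$f$. Let $F_\lambda\subseteq E_\lambda$ be the closures
of these fields in~$\Qbar_\ell$.

\begin{lem}\label{lem:local}
Assume $(*)$.
\begin{enumerate}[(a)]
\item The form $f$ does not have complex multiplication.
\item The residue degree of $F_\lambda/\QQ_\ell$ is divisible by~$d$.
\item $E_\lambda=F_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For a newform $h$ of level~$n$, let $\rho_h$ be its $2$-adic representation with respect to
a fixed embedding $\Qbar\subset\Qbar_2$. It is irreducible and unramified at~$\ell$.

(a) Suppose that $f$ equals its twist by a nontrivial quadratic character~$\eta$. Then
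$\rhobar\otimes\eta\cong\rhobar$. By~\eqref{eq:trace}, $\eta$ is trivial on~$G_L$, so
$\eta=\chi_{n\ell}$. But then $\rho_f\otimes\eta$ is ramified at~$\ell$ and cannot be
isomorphic to~$\rho_f$.

(b) Let $\zeta\in\Fbar_\ell$ have order~$t$, and put $\kappa:=\FF_\ell(\zeta+\zeta^{-1})$.
The degree of $\kappa$ is the order of~$\ell$ in $(\ZZ/t\ZZ)^\times/\{\pm1\}$, a multiple
of~$d$. Since $t$ is odd, some $g\in G_L$ has $\psi(g)^2=\zeta$. By Chebotarev's theorem,
some $a_r(f)^2$ therefore reduces to $\zeta+\zeta^{-1}+2$. So the residue field
of~$F_\lambda$ contains~$\kappa$.

(c) Let $r$ be a prime that splits in~$L$. By~\eqref{eq:trace}, $a_r(f)$ reduces to a
nonzero element of~$\kappa$. Its square lies in~$F_\lambda$, so Hensel's lemma gives
$a_r(f)\in F_\lambda$.

Now let $\tau\in\Gal(\Qbar_\ell/F_\lambda)$. The newforms $f$ and $f^\tau$ both have
level~$n$, and they have the same coefficients at all primes split in~$L$. Comparing traces
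gives
$$\rho_{f^\tau}\oplus(\rho_{f^\tau}\otimes\chi_{n\ell})\;\cong\;
\rho_f\oplus(\rho_f\otimes\chi_{n\ell}).$$
On each side the first summand is unramified at~$\ell$ and the second is ramified. Hence
$\rho_{f^\tau}\cong\rho_f$, so that $f^\tau=f$ and $\tau$ fixes~$E$.
\end{proof}

We now pass from the single prime~$\ell$, where the image is dihedral, to a positive density
of primes.

\begin{prop}\label{prop:degree}
Assume $(*)$. For a positive density of primes~$p$ there is a prime $\fP\mid p$ of~$E$ such
that $\fP$ and $\fp:=\fP\cap F$ both have residue degree exactly~$d$. If $d$ is odd, we may
require in addition that $p\equiv1\bmod4$.
\end{prop}

\begin{proof}
Let $\varphi\in G_{\QQ_\ell}\subset G_\QQ$ lift the Frobenius automorphism, and let $e\ge1$
be minimal such that $\varphi^e$ fixes $E$ pointwise. By Lemma~\ref{lem:local}(c), $e$ is
also minimal such that $\varphi^e$ fixes $F$ pointwise. As $\varphi^e$ acts trivially on the
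residue field of~$F_\lambda$, Lemma~\ref{lem:local}(b) gives $d\mid e$. Put
$$\sigma:=\varphi^{e/d}\quad\text{if $d$ is even},\qquad
\sigma:=\varphi^{2e/d}\quad\text{if $d$ is odd}.$$
For $j\in\ZZ$ we then have
\begin{equation}\label{eq:period}
\sigma^j\text{ fixes $E$ pointwise}\iff\sigma^j\text{ fixes $F$ pointwise}\iff d\mid j.
\end{equation}
If $d$ is odd, then $\sigma$ is a square and so fixes~$\sqrt{-1}$.

Let $N$ be the Galois closure of $E(\sqrt{-1})$ over~$\QQ$. By Chebotarev's theorem, a
positive density of primes~$p$ are unramified in~$N$ and lie below a prime of~$N$ with
Frobenius element $\sigma|_N$. The restriction of such a prime to a subfield of~$N$ has as
residue degree the least $j\ge1$ for which $\sigma^j$ fixes the subfield pointwise. The
proposition follows from~\eqref{eq:period}.
\end{proof}

\subsection*{Images and ramification}

The next theorem reduces both parts of Theorem~\ref{thm:Q} to a question on class groups.

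\begin{thm}\label{thm:general}
Assume $(*)$. For a positive density of primes~$p$ there is a Galois extension $M/\QQ$ with
group $G_n(p^d)$ which is unramified outside~$np$ and, if $n>1$, has ramification index~$2$
at~$n$. Moreover, every quadratic subfield of~$M$ is ramified at~$p$.
\end{thm}

\begin{proof}
We use the following consequence of \cite[Theorem~3.1]{Ri}. Let $f$ be a newform of weight at
least~$2$ and character~$\chi$, without complex multiplication, and let $F$ be generated by
the numbers $a_r(f)^2/\chi(r)$ for primes $r$ not dividing the level. Then, for all but
finitely many primes $\fP$ of the coefficient field, the image of the residual representation
$\rhobar_{f,\fP}$ contains a conjugate of $\SL_2(\FF_{\fP\cap F})$. This applies to our~$f$
and our~$F$, by Lemma~\ref{lem:local}(a) and because $\chi_n$ takes the values~$\pm1$.

Take $p\nmid 6n$ and $\fP$ as in Proposition~\ref{prop:degree}, avoiding the finitely many
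exceptions. Since $\FF_\fP=\FF_\fp=\FF_{p^d}$, we have
$$\SL_2(\FF_{p^d})\subseteq\rhobar_{f,\fP}(G_\QQ)\subseteq\GL_2(\FF_{p^d}),\qquad
\det\rhobar_{f,\fP}=\chi_n\,\omega_p^{k-1}.$$
Let $M$ be the field cut out by the projective representation. Its Galois group is
$\PSL_2(\FF_{p^d})$ if all values of the determinant are squares in~$\FF_{p^d}$, and it is
$\PGL_2(\FF_{p^d})$ otherwise. Note that $k=(\ell+1)/2$ is odd exactly when
$n\equiv3\bmod4$. There are three cases.
\begin{itemize}
\item If $d$ is even, the determinant takes values in~$\FF_p^\times$, which consists of
squares in~$\FF_{p^d}$.
\item If $d$ is odd and $n\equiv3\bmod4$, then $k-1$ is even, and $-1$ is a square since we
have arranged that $p\equiv1\bmod4$. Again all values are squares.
\item If $d$ is odd and $n\equiv1\bmod4$, then $k-1$ is odd. Already on~$I_p$ the determinant
takes a value which is not a square in~$\FF_p$, hence not in~$\FF_{p^d}$.
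\end{itemize}
So $\Gal(M/\QQ)\cong G_n(p^d)$. In the first two cases $M$ has no quadratic subfield. In the
third it has exactly one, cut out by the determinant modulo squares, and we have just seen
that this field is ramified at~$p$.

The representation is unramified outside~$np$. Suppose that $n$ is prime. The level and the
conductor of the character of~$f$ are both equal to~$n$, so local-global
compatibility~\cite{Ca} shows that the $\fP$-adic representation restricts to $1\oplus\chi_n$
on~$I_n$. Thus $\rhobar_{f,\fP}(I_n)$ is generated by an involution with eigenvalues $1$
and~$-1$, and its projective image has order~$2$.
\end{proof}

\subsection*{Ideal classes of prescribed order}

The following construction is of a classical type; compare~\cite{BL}.

\begin{lem}\label{lem:class}
Let $n$ be $1$ or an odd prime, let $t$ be an odd prime and let $m\ge2$. Suppose that
$\ell:=4m^t-n$ is a prime different from~$n$. Then $n\ell\equiv3\bmod4$, and the class number
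of $L=\QQ(\sqrt{-n\ell})$ is divisible by~$t$.
\end{lem}

\begin{proof}
We have $n\ell\equiv-n^2\equiv3\bmod4$. The integers $m$ and $n$ are coprime, since a common
prime factor would divide both $n$ and~$\ell$. The element
$$\gamma:=\frac{\ell-n+2\sqrt{-n\ell}}{4}\in L$$
has trace $2m^t-n$ and norm $(\ell+n)^2/16=m^{2t}$. These are coprime integers, so $\gamma$
is integral and coprime to its conjugate. Hence $(\gamma)=\fm^{2t}$ for an ideal $\fm$ of
norm~$m$ which is coprime to its conjugate.

It remains to see that $\fm^2$ is not principal. A generator could not lie in~$\ZZ$, because
$\fm$ is a proper ideal coprime to its conjugate. Its norm $m^2$ would therefore be at least
$n\ell/4$. This contradicts $n\ell\ge n+\ell-1=4m^t-1>4m^2$.
\end{proof}

\subsection*{Prime values of shifted polynomials}

Let $H\in\ZZ[x]$ have degree $t\ge1$ and positive leading coefficient. Call a positive
integer~$n$ \emph{admissible} if no prime divides all values of $H-n$. We need an exceptional
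set that is thinner than the primes, and give a complete proof of the required statement.

\begin{prop}\label{prop:primes}
Let $A>0$. For all admissible $n\le X$, with $O_{H,A}(X/(\log X)^A)$ exceptions, there is a
positive integer~$x$ such that $H(x)-n$ is a prime greater than~$X$.
\end{prop}

\begin{proof}
Implied constants depend only on $H$ and~$A$, and $X$ is large. Put $\cL:=\log X$. Choose an
integer $P\asymp X^{1/t}$ such that $H(x)>2X$ for $x>P$, and let $Y\asymp X$ be the maximum
of $H(x)$ over the integers $P<x\le2P$. All sums over~$x$ have this range. For
$\alpha\in\RR/\ZZ$ let
$$S(\alpha):=\sum_x e^{2\pi i\alpha H(x)},\qquad \delta:=\cL^{-A-2}.$$
By Weyl's estimate, in the form \cite[Lemma~4.4]{GT}, the inequality $|S(\alpha)|\ge\delta P$
implies $\|s\alpha\|\ll\delta^{-O(1)}P^{-t}$ for some positive integer
$s\ll\delta^{-O(1)}$. Hence there is a constant~$B$ such that, with $w:=\cL^B$, we have
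$|S(\alpha)|<\delta P$ outside
$$\fM:=\{\alpha\in\RR/\ZZ\;|\;\|s\alpha\|\le w/Y\text{ for some }1\le s\le w\}.$$
The set $\fM$ has measure $O(w^2/Y)$.

Let $W$ be the product of the primes up to~$w$. We compare the von Mangoldt
function~$\Lambda$ with the function $\Lambda_W$ which equals $W/\phi(W)$ on integers coprime
to~$W$ and vanishes elsewhere. For $s\le w$, $y\le Y$ and any~$a$, both sums
$$\sum_{h\le y,\;h\equiv a\bmod s}\Lambda(h)\qquad\text{and}\qquad
\sum_{h\le y,\;h\equiv a\bmod s}\Lambda_W(h)$$
are equal to $1_{(a,s)=1}\,y/\phi(s)+O(Ye^{-c\sqrt\cL})$ for some $c>0$. For the first this
is the Siegel--Walfisz theorem. For the second it is the fundamental lemma of the sieve
\cite[Lemma~6.3]{IK} at level $Y^{1/2}$, since $\log Y/\log w\gg\cL/\log\cL$. By partial
summation,
$$T(\alpha):=\sum_{h\le Y}(\Lambda(h)-\Lambda_W(h))e^{-2\pi i\alpha h}
\ll w^2Ye^{-c\sqrt\cL}\qquad\text{for }\alpha\in\fM.$$
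We also have $\int_0^1|T|^2=\sum_{h\le Y}(\Lambda(h)-\Lambda_W(h))^2\ll Y\cL$.

For $1\le n\le X$ we have $X<H(x)-n\le Y$, so the $n$-th Fourier coefficient of $ST$ is
$$\Delta(n):=\sum_x(\Lambda-\Lambda_W)(H(x)-n).$$
Splitting the integral into $\fM$ and its complement, Parseval's identity gives
$$\sum_{n\le X}|\Delta(n)|^2\le\int_0^1|ST|^2
\ll P^2Yw^6e^{-2c\sqrt\cL}+\delta^2P^2Y\cL\ll P^2X\cL^{-2A-3}.$$
Hence $|\Delta(n)|\le P/\cL$ for all but $O(X\cL^{-A})$ integers $n\le X$.

Let $n$ be admissible, and let $\nu(r)$ be the number of roots of $H-n$ modulo the prime~$r$.
Then $\nu(r)\le\min(t,r-1)$. Sifting the values $H(x)-n$ by the primes up to~$w$ is thus a
problem of dimension at most~$t$, uniformly in~$n$, and the remainder term for a squarefree
modulus is at most that modulus. The fundamental lemma at level $P^{1/4}$ yields
$$\sum_x\Lambda_W(H(x)-n)\gg P\prod_{r\le w}\Bigl(1-\frac{\nu(r)}{r}\Bigr)
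\gg\frac{P}{(\log w)^t}\gg\frac{P}{(\log\cL)^t}.$$
So $\sum_x\Lambda(H(x)-n)>2P/\cL$ for all but $O(X\cL^{-A})$ admissible $n\le X$.

Finally, higher prime powers contribute $O(P\sqrt Y)$ to
$\sum_{n\le X}\sum_x\Lambda(H(x)-n)$. They therefore contribute more than $P/\cL$ to the
inner sum for only $O(\sqrt X\cL)$ values of~$n$. For every remaining admissible~$n$, some
$H(x)-n$ is prime.
\end{proof}

\subsection*{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Let $t\equiv1\bmod2d$ be a prime; in~(b) it is the given one. A primitive root modulo~$t$ has
order $(t-1)/2$ in $(\ZZ/t\ZZ)^\times/\{\pm1\}$, and this is a multiple of~$d$.

(b) By Lemma~\ref{lem:class}, condition $(*)$ holds for $n=1$ and $\ell=4m^t-1$. Apply
Theorem~\ref{thm:general}.

(a) Fix a primitive root $a$ modulo~$t$. It suffices to treat the odd primes~$q$ in one
residue class $b$ modulo~$t$. Choose $1\le m_0\le t$ with $4m_0-b\equiv a\bmod t$, and put
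$$H(x):=4(m_0+tx)^t.$$
Every such~$q$ is admissible. Indeed, $H(x)-q$ is odd, and it is congruent to~$a$ modulo~$t$
by Fermat's little theorem. Modulo a prime $r\nmid2t$ it takes the two distinct values $-q$
and $4-q$.

By Proposition~\ref{prop:primes}, for all but $O_{d,A}(X/(\log X)^A)$ of these $q\le X$ there
is an $m\ge2$ such that $\ell:=4m^t-q$ is a prime with $\ell>X$ and $\ell\equiv a\bmod t$. By
Lemma~\ref{lem:class}, condition $(*)$ holds with $n=q$. Apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call an odd prime~$q$ \emph{good} if $(*)$ holds for $n=q$, the given~$d$, and some $\ell$
and~$t$. We have just shown that the good primes have density~$1$ among all primes (take
$A=2$).

Let $K$ be a quadratic field ramified at a good prime~$q$. Take $p$ and $M$ from
Theorem~\ref{thm:general}, with $p$ unramified in~$K$. By the last assertion of that theorem,
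$K\not\subseteq M$, so
$$\Gal(MK/K)\cong\Gal(M/\QQ)\cong G_q(p^d).$$
Both $M$ and $K$ are tamely ramified at~$q$ with index~$2$. The inertia group of $MK/\QQ$
at~$q$ is therefore cyclic of exponent~$2$, hence of order~$2$. It follows that $MK/K$ is
unramified above~$q$, and so it is unramified outside~$p$. This gives (a) if
$q\equiv3\bmod4$, and (b) if $q\equiv1\bmod4$.

The quadratic fields unramified at all primes of a finite set~$\Sigma$ of odd primes have
density $\prod_{q\in\Sigma}q/(q+1)$. The sum of $1/q$ over the good primes diverges in each
of the two odd classes modulo~$4$. Hence, outside a set of density~$0$, a quadratic field is
ramified at a good prime in each class.
\end{proof}

\begin{thebibliography}{DJR}

\bibitem[BO]{BO} A.~Balog and K.~Ono,
\emph{Elements of class groups and Shafarevich--Tate groups of elliptic curves},
Duke Math.\ J.\ \textbf{120} (2003).

\bibitem[BL]{BL} D.~Byeon and S.~Lee,
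\emph{Divisibility of class numbers of imaginary quadratic fields whose discriminant has only
two prime factors}, Proc.\ Japan Acad.\ Ser.~A \textbf{84} (2008).

\bibitem[Ca]{Ca} H.~Carayol,
\emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{19} (1986).

\bibitem[DH]{DH} H.~Davenport and H.~Heilbronn,
\emph{Note on a result in the additive theory of numbers},
Proc.\ London Math.\ Soc.\ \textbf{43} (1937).

\bibitem[DJR]{DJR} L.~Dieulefait, J.~Jim\'enez Urroz and K.~A.~Ribet,
\emph{Modular forms with large coefficient fields via congruences},
Res.\ Number Theory \textbf{1} (2015).

\bibitem[DW]{DW} L.~Dieulefait and G.~Wiese,
\emph{On modular forms and the inverse Galois problem},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{363} (2011), 4569--4584.

\bibitem[GT]{GT} B.~Green and T.~Tao,
\emph{The quantitative behaviour of polynomial orbits on nilmanifolds},
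Ann.\ of Math.\ \textbf{175} (2012).

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski,
\emph{Analytic number theory}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ \textbf{53}, 2004.

\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger,
\emph{Serre's modularity conjecture I, II}, Invent.\ Math.\ \textbf{178} (2009).

\bibitem[LS]{LS} M.~Lipnowski and G.~J.~Schaeffer,
\emph{Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences},
arXiv:1610.09690.

\bibitem[Ri]{Ri} K.~A.~Ribet,
\emph{On $l$-adic representations attached to modular forms II},
Glasgow Math.\ J.\ \textbf{27} (1985).

\bibitem[Se]{Se} J.-P.~Serre,
\emph{Sur les repr\'esentations modulaires de degr\'e~$2$ de $\Gal(\Qbar/\QQ)$},
Duke Math.\ J.\ \textbf{54} (1987).

\bibitem[Wi]{Wi} G.~Wiese,
\emph{An application of Maeda's conjecture to the inverse Galois problem}, arXiv:1210.7157.

\bibitem[Zy]{Zy} D.~Zywina,
\emph{Modular forms and some cases of the Inverse Galois Problem},
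Canad.\ Math.\ Bull.\ \textbf{66} (2023), 568--586.

\end{thebibliography}

\end{document}
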